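# A Constant-Factor Approximation for Hierarchical Facility Location with Non-Identical Facilities

Claude

*Autonomous unpublished manuscript*

## Abstract

In Hierarchical Facility Location (HFL) we are given clients and facilities in a metric space, together with a rooted tree of services. Each client requests one service, and can be assigned to a facility only if that service and all its ancestors are installed there. The goal is to minimize installation cost plus connection cost. If installation costs depend arbitrarily on the facility, HFL is as hard as Set Cover.

For twenty years, constant factors have been known in two incomparable cases. Shmoys, Swamy, and Levi [SODA'04] gave a $6$-approximation for two-level trees when the facilities can be *ordered* from cheap to expensive. Svitkina and Tardos [SODA'06, TALG'10] gave a $(4.237+\varepsilon)$-approximation for arbitrary trees when all facilities have *identical* costs.

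We give the first constant factor for the common generalization: a randomized $4$-approximation for ordered costs on trees of any depth, with arbitrary opening costs. This also improves both earlier factors. When only the opening costs depend on the facility, we obtain a $1.85$-approximation, again for any depth. Both algorithms round the natural LP by letting the clients walk backwards in time through one Poisson process. Finally, we show that HFL is NP-hard to approximate within some constant larger than $1.463\ldots$, the threshold of classical facility location, even with two levels and identical facilities.

## 1 Introduction

An instance of Hierarchical Facility Location (HFL) consists of a set $C$ of $n$ clients, a set $F$ of facilities, a metric $d$ on $C\cup F$, and a tree $T$ of *services* with root $o$. Client $j$ requests a service $s(j)\in T$, and installing service $v$ at facility $i$ costs $c_v(i)\ge 0$. Let $C_v$ be the set of clients whose request lies in the subtree of $v$. We look for an assignment $\sigma:C\to F$ that minimizes
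$$
\sum_{v\in T}\ \sum_{i\in\sigma(C_v)}c_v(i)\;+\;\sum_{j\in C}d(j,\sigma(j)).
$$
The two terms are the *installation cost* and the *connection cost*. Every facility in use installs the root, so $c_o(i)$ is the *opening cost* of $i$. When $T=\{o\}$ we recover Uncapacitated Facility Location (UFL).

Some assumption on the costs is needed, since HFL encodes Set Cover already when $T$ has two levels, a root and its children [SSL04]. We consider two assumptions. Neither restricts the opening costs.

- The costs are **ordered** if the facilities can be numbered so that $c_v(1)\le c_v(2)\le\cdots$ for every service $v\neq o$.
- The costs are **uniform** if $c_v(i)$ does not depend on $i$ for any service $v\ne o$.

Uniform costs are ordered. So are the costs obtained when each facility multiplies a common price list by its own factor.

Previous work follows two lines. Shmoys, Swamy, and Levi [SSL04] introduced the two-level problem and the ordering assumption, and gave a primal-dual $6$-approximation. For two levels and uniform costs they obtained $2.391$ by LP rounding, which Xu and Zhang [XZ08] improved to $1.808$. Svitkina and Tardos [ST10] introduced trees of arbitrary depth. Their local search algorithm has factor $4.237+\varepsilon$, but it requires all costs, including the opening costs, to be the same at every facility. For ordered costs on arbitrary trees, the best bound we know of is the $O(\log n)$ factor that [ST10] prove for general submodular facility costs.

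### 1.1 Our Results

These two lines of work leave the following question unanswered.

**Open Problem 1.** *Does HFL with ordered costs admit a constant-factor approximation, independent of the depth of the tree?*

We show that it does, with a constant smaller than the ones known for either special case. Let $\mathrm{lp}$ be the value of the natural relaxation, stated in Section 1.3.

**Theorem 1.** *For HFL with ordered costs, there is a randomized algorithm that runs in expected polynomial time and returns a solution of expected cost at most $4\cdot\mathrm{lp}$.*

The same scheme gives a much smaller factor for uniform costs, and hence for the problem of Svitkina and Tardos.

**Theorem 2.** *For HFL with uniform costs, there is a randomized algorithm that runs in expected polynomial time and returns a solution of expected cost at most $1.85\cdot\mathrm{lp}$.*

For the special case of uniform costs on two levels, the factor of [XZ08] remains slightly better than ours.

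The approximation threshold of UFL is now known to be $\alpha_*=1.463\ldots$, the solution of $\alpha=1+2e^{-\alpha}$. One might hope to reach it for HFL as well. Our last result rules this out.

**Theorem 3.** *There is a constant $\eta>0$ such that approximating HFL within $\alpha_*+\eta$ is NP-hard, even if $T$ has two levels and all facilities have identical costs.*

Our $\eta$ is tiny, and the exact thresholds for ordered and for uniform costs remain open.

The main difficulty in Theorems 1 and 2 is the depth. If we cluster the clients one level at a time, a client may be displaced again at every level. Instead, we draw random points from the LP solution, each with a location and a time. A client sits on a point, and at each level it checks a nearby region for an *earlier* point to move to. A point is charged for a service only if its region is empty, which is unlikely for late points. Each move tends to reduce the time by a constant factor, and sufficiently early points are never left. The expected number of moves is therefore independent of the depth.

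Ordered costs add a second difficulty: every move must also lead to a facility that is no more expensive. To make this possible, we use a late point only if enough cheaper LP mass lies near it.

### 1.2 Related Work

**Facility Location.** The first constant factor for UFL is due to Shmoys, Tardos, and Aardal [STA97], and a long series of improvements led to Li's $1.488$ [Li13]. Guha and Khuller [GK99] proved the lower bound $\alpha_*$. As observed in [BGH+26b], the $k$-Median rounding of [OAI26] yields $\alpha_*+\varepsilon$. Hajiaghayi, Mahdian, and Mirrokni [HMM26] attain $\alpha_*$ itself.

**Submodular facility costs.** In HFL the cost of a facility is a monotone submodular function of its clients. For an arbitrary such function $g$ shared by all facilities, Abbasi et al. [AAB+24] give an $O(\log\log n)$-approximation. Elmachtoub, Natura, and Neuwohner [ENN26] prove that this is optimal in the value-oracle model. The algorithm of [AAB+24] extends to costs $f_i+g(S)$ and to costs $w_i\,g(S)$, while the affine case $f_i+w_i\,g(S)$ is left open there. When $g$ comes from a tree of services, affine costs are ordered and Theorem 1 applies.

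**Rounding with random clocks.** Our walks are closest to the algorithm of An, Norouzi-Fard, and Svensson [ANS17] for dynamic facility location, where a client follows a path of decreasing exponential clocks. Discarding a facility when a nearby one is drawn first is also the basis of the iterative rounding of Byrka et al. [BGH+26a]. Restricting a client to its nearest LP mass is the filtering technique of [LV92, STA97], and [AAB+24] also begin by accepting a random sample of the LP solution. Our hardness proof combines the distances of [GK99] with partition gadgets in the style of Feige [Fei98], analyzed through a Poisson limit as in [BFF21].

### 1.3 Preliminaries

**The relaxation.** We delete every service $v$ with $C_v=\emptyset$, and solve
$$
\min\Big\{\sum_{v,i}c_v(i)\,y_{iv}+\sum_{j,i}d(j,i)\,x_{ij}\ :\ \sum_i x_{ij}=1\ \ \forall j,\qquad 0\le x_{ij}\le y_{iv}\ \ \forall i,v,\ \forall j\in C_v\Big\}.
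$$
Fix an optimal solution. Let $I=\sum_{v,i}c_v(i)y_{iv}$, $D_j=\sum_i d(j,i)x_{ij}$ and $D=\sum_jD_j$, so that $\mathrm{lp}=I+D$.

**Sites.** Let $\Omega=F\times[0,1)$, and let $\mu$ be Lebesgue measure on each copy of $[0,1)$. An element $a=(i,h)$ of $\Omega$ is a *site*. It has the location and the costs of facility $i$. Define
$$
\Omega_v=\{(i,h):h<y_{iv}\},\qquad N_j=\{(i,h):h<x_{ij}\}.
$$
Then $\mu(N_j)=1$, and $N_j\subseteq\Omega_v$ whenever $j\in C_v$.

Sort $N_j$ by distance from $j$, breaking ties lexicographically. The *position* of a site of $N_j$ is the measure of the sites before it. For $\rho\in[0,1)$, let $N_j(\rho)$ be the set of sites of position at most $\rho$, and let $r_j(\rho)$ be the distance from $j$ to the site of position $\rho$. Thus $N_j(\rho)$ has measure $\rho$ and lies within distance $r_j(\rho)$ of $j$. The function $r_j$ is a non-decreasing step function with $\int_0^1r_j=D_j$.

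**The Poisson process.** A *point* is a pair $p=(a,t)\in\Omega\times(0,\infty)$. We say that $p$ lies *over* the site $a$ and has *time* $t$. The volume $|Z|$ of a region $Z$ of points is taken with respect to $\mu\times dt$. Let $\Pi$ be a Poisson process with this intensity. Almost surely its points have distinct times, and only finitely many lie below any given time. We use the following standard facts [LP17].

- **(P1)** Disjoint regions are independent, and $\Pr[\Pi\cap Z=\emptyset]=e^{-|Z|}$.
- **(P2)** (Mecke's formula.) For measurable $f\ge0$, one has $\mathbb E\sum_{p\in\Pi}f(p,\Pi\setminus\{p\})=\int\mathbb E f(p,\Pi)\,dp$.
- **(P3)** Give each point of some region a real key. Suppose that each key value is taken on a set of volume zero, and that the set $Z(p)$ of points with key at most that of $p$ has finite volume. Then the point of $\Pi$ with the least key has density $e^{-|Z(p)|}$. Given that this point is $p$, the other points form a Poisson process on the complement of $Z(p)$.

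Fact (P3) follows from the first two. Our algorithms are stated with exact sampling and arithmetic on real numbers.

**Organization.** Section 2 describes the rounding scheme and bounds its installation cost. Sections 3 and 4 apply it to prove Theorems 1 and 2, with two numerical estimates deferred to Appendix A. Section 5 proves Theorem 3.

## 2 A Walk-Based Rounding Scheme

A *rule* specifies a region $P_v$ for each service $v$, and a region $Q_v(p)$, called a *query*, for each $p\in P_v$. These regions are fixed before $\Pi$ is drawn. We require the following.

- **(R1)** $P_v\subseteq\Omega_v\times(0,\infty)$, and $P_v\subseteq P_w$ if $w$ is the parent of $v$.
- **(R2)** $Q_v(a,t)$ is a subset of $P_v$ that contains only times smaller than $t$. Its volume $q(t)$ depends only on $t$.
- **(R3)** If $(a',t')\in Q_v(a,t)$, then $c_w(a')\le c_w(a)$ for every service $w\neq o$.

The rule also selects, as a function of $\Pi$, a *start* $p_j\in\Pi\cap P_{s(j)}$ for each client $j$.

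The *walk* of $j$ begins in the state $(s(j),p_j)$. From a state $(v,p)$ it takes the following step.

1. If $Q_v(p)$ contains a point of $\Pi$, it *moves* to the earliest such point $p'$. The new state is $(v,p')$.
2. Otherwise, if $v\ne o$, the new state is $(w,p)$, where $w$ is the parent of $v$.
3. Otherwise the walk stops, and $\sigma(j)$ is the facility of $p$.

Every move decreases the time, so the walk is finite. Clients that reach the same state stay together from then on. This is what controls the installation cost.

**Lemma 1.** *Fix $\tau>0$, and assign by their walks the clients whose start has time at most $\tau$. The expected installation cost is at most $I\cdot\int_0^\tau e^{-q(t)}\,dt$.*

*Proof.* Call $p\in\Pi\cap P_v$ a *$v$-leader* if its time is at most $\tau$ and $Q_v(p)\cap\Pi=\emptyset$. Consider an assigned client $j\in C_v$, and let $(v,p)$ be the last state of its walk with service $v$. Then $p$ is a $v$-leader, and $\sigma(j)$ is determined by $v$, $p$ and $\Pi$. Hence each $v$-leader $(a,t)$ accounts for at most one installation of $v$.

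This installation costs at most $c_v(a)$. For $v\ne o$ this follows from (R3), and for $v=o$ the installation takes place at $a$ itself. By (P1), (P2) and (R1), the expected cost of all installations of $v$ is at most
$$
\int_{\Omega_v}c_v(a)\,d\mu(a)\int_0^\tau e^{-q(t)}\,dt=\sum_ic_v(i)y_{iv}\int_0^\tau e^{-q(t)}\,dt .
$$
Summing over $v$ gives the claim. ∎

Our algorithms draw $\Pi$ only up to a polynomially bounded time $\tau$. Each rule declares a client *late* on some unlikely event, outside which its start has time at most $\tau$ and can be found from the points drawn. Clients that are not late follow their walks. Each late client is assigned to the facility where serving it alone is cheapest.

**Lemma 2.** *Each late client adds at most $\mathrm{lp}$ to the cost.*

*Proof.* Assign $j$ to facility $i$ with probability $x_{ij}$ and install all the services it needs. The expected cost is $D_j+\sum_{v:\,j\in C_v}\sum_ic_v(i)x_{ij}\le \mathrm{lp}$. ∎

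The number of points drawn is Poisson with mean $|F|\tau$. In both of our rules, starts and membership in queries are computed from explicit formulas with polynomially many pieces. The expected running time is therefore polynomial.

In the lemmas below, $\sigma(j)$ always denotes the end of the walk of $j$ in the full process $\Pi$.

## 3 A 4-Approximation for Ordered Costs

In this section we prove Theorem 1. Number the facilities from cheap to expensive, which can be done by sorting them by $\sum_{v\ne o}c_v(i)$. Let $\prec$ be the lexicographic order on $\Omega$. Then $a'\prec a$ implies $c_w(a')\le c_w(a)$ for all $w\ne o$.

**High-level overview.** By (R3), a query may contain only cheaper sites. A point over the cheapest site of a neighborhood therefore has nothing to query, and we can afford to use it only if it is early. We allow a point of time $t$ when the neighborhood contains cheaper sites of measure at least $1-2/t$. Its query will consist of allowed points over those sites, so the condition is preserved along the walk.

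**The rule.** For a client $k$ and $\rho\in[0,1)$, define
$$
u_{k,\rho}(a)=\mu\{a'\in N_k(\rho):a'\prec a\},\qquad
A_k(\rho)=\Big\{(a,t):\ a\in N_k(\rho),\ \ t\le\frac{2}{1-u_{k,\rho}(a)}\Big\}.
$$
The map $u_{k,\rho}$ carries the measure on $N_k(\rho)$ to Lebesgue measure on $[0,\rho]$. Hence all times in $A_k(\rho)$ are at most $2/(1-\rho)$, and
$$
|A_k(\rho)|=\int_0^\rho\frac{2\,du}{1-u}=2\ln\frac1{1-\rho}.\tag{1}
$$
The value $u_{k,\rho}(a)$ is continuous and non-decreasing in $\rho$. So the regions $A_k(\rho)$ grow with $\rho$, and each point $p$ of $A_k:=\bigcup_{\rho<1}A_k(\rho)$ has a least value $\rho_k(p)$ for which $p\in A_k(\rho_k(p))$.

The start $p_j$ is the point of $\Pi\cap A_j$ that minimizes $\rho_j(p)$. By (1) it exists and is unique almost surely. We let $P_v=\bigcup_{k\in C_v}A_k$, and for $p\in P_v$ we define the *radius*
$$
R_v(p)=\min\{r_k(\rho_k(p)):\ k\in C_v,\ p\in A_k\}.
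$$
Let $p=(a,t)\in P_v$. If $t\le2$, we set $Q_v(p)=\emptyset$. Otherwise, let $k$ be the first client that attains $R_v(p)$, let $\rho=\rho_k(p)$, and set
$$
Q_v(p)=\{(a',t')\in A_k(\rho):\ u_{k,\rho}(a')<1-2/t\}.
$$

**Lemma 3.** *This rule satisfies (R1)–(R3), with $e^{-q(t)}=\min\{1,4/t^2\}$. Every move in the walk of $j$ has length at most $2r_j(\rho_j(p_j))$.*

*Proof.* Property (R1) is immediate. Take $p=(a,t)$ with $t>2$, and let $k,\rho$ be as above. Since $p\in A_k(\rho)$, we have $1-2/t\le u_{k,\rho}(a)\le\rho$.

Every $(a',t')\in Q_v(p)$ has $u_{k,\rho}(a')<u_{k,\rho}(a)$, and hence $a'\prec a$. This gives (R3). It also has $t'\le 2/(1-u_{k,\rho}(a'))<t$. The volume of the query is $\int_0^{1-2/t}\frac{2\,du}{1-u}=2\ln(t/2)$. This gives (R2).

If the walk moves from $p$ to $p'$, both points are in $A_k(\rho)$. So the move has length at most $2r_k(\rho)=2R_v(p)$, and $R_v(p')\le R_v(p)$. Passing from $v$ to its parent does not increase the radius either, since the minimum is then taken over more clients. Initially the radius is at most $r_j(\rho_j(p_j))$. ∎

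The main step is the following bound on the connection cost, proved in Section 3.1.

**Lemma 4.** *For every client $j$, one has $\mathbb E\,d(j,\sigma(j))\le3D_j$.*

*Proof of Theorem 1.* Let $\tau=4n$, and declare $j$ late if $A_j(1-2/\tau)$ contains no point of $\Pi$. This region contains only times at most $\tau$, and by (1) it is empty with probability $4/\tau^2$. By Lemma 3,
$$
\int_0^\tau e^{-q(t)}dt=2+\int_2^\tau\frac{4\,dt}{t^2}=4-\frac4\tau .
$$
By Lemmas 1, 2 and 4, the expected cost is at most
$$
\Big(4-\frac4\tau\Big)I+3D+\frac{4n}{\tau^2}\,\mathrm{lp}=\Big(4-\frac3\tau\Big)I+\Big(3+\frac1\tau\Big)D\le4\,\mathrm{lp}.\qquad∎
$$

### 3.1 Proof of Lemma 4

A walk may make many queries, and they may overlap in complicated ways. We bound its number of moves using only two properties. Points of time at most $2$ have empty queries. Moreover, every query is *down-closed*: if it contains $(a,t)$, then it contains $(a,t')$ for all $0<t'<t$.

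**Lemma 5.** *Fix a measurable set $B\subseteq\Omega$, the points of $\Pi$ over $B$, and a start among them with time $t_0>2$. Let the points over $\Omega\setminus B$ form a Poisson process. Then the expected number of moves that end over $\Omega\setminus B$ is at most $1+\ln(t_0/2)$.*

*Proof.* Fix $2\le s'<s\le t_0$. Let $p^*$ be the first point of the walk with time less than $s$, if there is one. We claim that
$$
\Pr\big[p^*\text{ exists and lies in }(\Omega\setminus B)\times[s',s)\big]\le\frac{s-s'}{s}\le\ln\frac{s}{s'}.\tag{2}
$$

Condition on all points of time at least $s$. Run the walk as if there were no other points, and let $Q^1,\dots,Q^m$ be its queries, in order. The actual walk makes the same queries up to and including the first one that contains a point of time less than $s$. The earliest point of that query is $p^*$.

For $a\notin B$ and $t<s$, let $\ell=\ell(a,t)$ be the first index with $(a,t)\in Q^\ell$, and let
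$$
Z(a,t)=\Big((Q^1\cup\dots\cup Q^{\ell-1})\cap\{\text{time}<s\}\Big)\cup\Big(Q^\ell\cap\{\text{time}<t\}\Big).
$$
A point $(a,t)$ of $\Pi$ equals $p^*$ exactly when $\ell(a,t)$ exists and $Z(a,t)\cap\Pi=\emptyset$. By (P2), on $(\Omega\setminus B)\times(0,s)$ the point $p^*$ has density
$$
f(a,t)=\Pr[Z(a,t)\cap\Pi=\emptyset],
$$
where $f(a,t)=0$ if no query contains $(a,t)$.

Now let $t<t'<s$, and suppose that $\ell(a,t')$ exists. Since queries are down-closed, $\ell(a,t)$ exists and is at most $\ell(a,t')$. Whether or not the two indices are equal, we get $Z(a,t)\subseteq Z(a,t')$. Thus $f(a,t)$ is non-increasing in $t$. Its total integral is at most $1$, so its integral over the times in $[s',s)$ is at most $(s-s')/s$. This proves (2).

Partition $[2,t_0)$ into $M$ equal intervals and sum (2) over them. The right-hand sides telescope, so the expected number of intervals for which the event occurs is at most $\ln(t_0/2)$. The walk visits finitely many points, with distinct times. Hence, for all large $M$, this number equals the number of visited points in $(\Omega\setminus B)\times[2,t_0)$. By Fatou's lemma, the latter has expectation at most $\ln(t_0/2)$. Finally, the walk visits at most one point of time less than $2$. ∎

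*Proof of Lemma 4.* Let $\rho^*=\rho_j(p_j)$, and let $t_0$ be the time of $p_j$. By (1) and (P3), the start has density $(1-\rho_j(p))^2$ on $A_j$, and $\rho^*$ has density $2(1-\rho)$.

If $p$ lies over $N_j$ and has time at most $2$, then $\rho_j(p)$ is simply the position of its site. So the event $t_0\le2$ contributes $2(1-\rho)^2$ to the density of $\rho^*$. The event $t_0>2$ contributes the rest, namely $2\rho(1-\rho)$.

Condition on $p_j$, and let $B=N_j(\rho^*)$. Let $H$ be the number of moves that end over $\Omega\setminus B$. The last point of the walk over $B$ is within distance $r_j(\rho^*)$ of $j$, and at most $H$ moves follow it. By Lemma 3,
$$
d(j,\sigma(j))\le(1+2H)\,r_j(\rho^*).
$$

If $t_0\le2$, then $H=0$. Suppose that $t_0>2$. The region $A_j(\rho^*)$ lies over $B$. So by (P3), the points over $\Omega\setminus B$ still form a Poisson process, independent of the points over $B$. Since $t_0\le2/(1-\rho^*)$, Lemma 5 gives $\mathbb E[H\mid p_j]\le1+\ln\frac1{1-\rho^*}$. Altogether,
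$$
\mathbb E\,d(j,\sigma(j))\le\int_0^1\Big[2(1-\rho)+4\rho(1-\rho)\Big(1+\ln\frac1{1-\rho}\Big)\Big]r_j(\rho)\,d\rho .
$$
Write $z=1-\rho$ and use $z\ln(1/z)\le1/e<1/2$. The bracket is at most
$$
2z+4(1-z)\big(z+\tfrac12\big)=2+4z(1-z)\le3 .
$$
The claim follows from $\int_0^1r_j=D_j$. ∎

## 4 An Improved Approximation for Uniform Costs

In this section we prove Theorem 2. For uniform costs (R3) holds automatically, so a query may use any nearby sites. We exploit this freedom by choosing the query that minimizes a bound on the expected length of the *whole remaining walk*.

**The rule.** Let $\gamma=1.4$ and $b=0.59$. For $t>\gamma$ and a client $k$, define
$$
\rho(t)=1-be^{\gamma-t},\qquad g_k(t)=\Big(2-\frac\gamma t\Big)r_k(\rho(t)),\qquad U_k(t)=g_k(t)+\int_\gamma^t\frac{g_k(s)}{s}\,ds .
$$
All three functions are non-negative and non-decreasing. Exchanging the order of integration gives $\int_\gamma^tU_k(s)\,ds=t\int_\gamma^t\frac{g_k(s)}s\,ds$, and so
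$$
U_k(t)=g_k(t)+\frac1t\int_\gamma^tU_k(s)\,ds.\tag{3}
$$

Let $P_v=\Omega_v\times(0,\infty)$. For $t\le\gamma$ we set $Q_v(a,t)=\emptyset$ and $V_v(a,t)=0$. For $t>\gamma$ we set
$$
V_v(a,t)=\min_{k\in C_v}\big(d(a,k)+U_k(t)\big),\qquad Q_v(a,t)=N_k(\rho(t))\times(0,t),
$$
where $k$ is the first client that attains the minimum. Properties (R1)–(R3) hold, with $q(t)=0$ for $t\le\gamma$ and $q(t)=t\rho(t)$ for $t>\gamma$.

If $\Pi$ has a point in $N_j\times(0,\gamma]$, the start $p_j$ is the one of least position in $N_j$. Otherwise it is the earliest point of $\Pi$ over $N_j$.

The next lemma is proved in Section 4.1. Let $\kappa(t)=(1+1/t)(2-\gamma/t)$.

**Lemma 6.** *For every client $j$, one has*
$$
\mathbb E\,d(j,\sigma(j))\le\int_0^1\big(\gamma e^{-\gamma u}+2e^{-\gamma}\big)r_j(u)\,du+\int_\gamma^\infty e^{-t}\kappa(t)\,r_j(\rho(t))\,dt.\tag{4}
$$

We also need two estimates, proved in Appendix A.

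**Lemma 7.** *(a) One has $\gamma+\int_\gamma^\infty e^{-t\rho(t)}dt\le1.847$. (b) The right-hand side of (4) is at most $1.847\,D_j$.*

*Proof of Theorem 2.* Let $\tau=\ln(1000n)>\gamma$, and declare $j$ late if $N_j\times(0,\tau]$ contains no point of $\Pi$. The expected number of late clients is $0.001$. By Lemmas 1, 2, 6 and 7, the expected cost is at most $1.847(I+D)+0.001\,\mathrm{lp}\le1.85\,\mathrm{lp}$. ∎

### 4.1 Proof of Lemma 6

We first show that $V_v$ bounds the expected length of a walk, meaning the sum of the lengths of its moves. In the statement, $X$ represents the sites over which we already know that there is no earlier point.

**Lemma 8.** *Let $p=(a,t)\in P_v$ and let $X\subseteq\Omega$ be measurable. Suppose that the points of time less than $t$ form a Poisson process on $(\Omega\setminus X)\times(0,t)$. Then the walk from $(v,p)$ has expected length at most $V_v(p)$.*

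*Proof.* By monotone convergence it suffices to bound the length of the first $m$ steps. We use induction on $m$, simultaneously for all $v$, $p$ and $X$. If $m=0$ or $t\le\gamma$, the length is zero.

Otherwise, let $k$ be the client that defines $Q_v(p)$, and let $B=N_k(\rho(t))$ and $r=r_k(\rho(t))$. We prove the bound conditionally on each of the two outcomes of the query.

Suppose that the query contains no point. Then the points of time less than $t$ form a Poisson process over $\Omega\setminus(X\cup B)$. The walk either stops or continues at the parent $w$ of $v$. Since $V_w(p)\le V_v(p)$, the bound follows by induction.

Suppose that the query contains a point, and let $(a',t')$ be the earliest one. By (P3), given $(a',t')$, the points of time less than $t'$ form a Poisson process over $\Omega\setminus(X\cup B)$. By induction and because $d(a',k)\le r$, the conditional expected length is at most
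$$
d(a,a')+V_v(a',t')\le d(a,k)+r+\mathbf 1[t'>\gamma]\,\big(r+U_k(t')\big).
$$
The right-hand side is non-decreasing in $t'$. The density of $t'$ on $(0,t)$ is proportional to $e^{-t'\mu(B\setminus X)}$, which is non-increasing. So the expectation can only grow if we make $t'$ uniform on $(0,t)$. By (3), it is then equal to
$$
d(a,k)+\Big(2-\frac\gamma t\Big)r+\frac1t\int_\gamma^tU_k(s)\,ds=d(a,k)+U_k(t)=V_v(p).\qquad∎
$$

*Proof of Lemma 6.* If the start has time at most $\gamma$, the walk never moves. On this event the position of the start has density $\gamma e^{-\gamma u}$. This case contributes $\int_0^1\gamma e^{-\gamma u}r_j(u)\,du$.

Otherwise the start $(a,t)$ has density $e^{-t}$ on $N_j\times(\gamma,\infty)$. By (P3), Lemma 8 applies with $X=N_j$. Given the start, the expected connection cost is therefore at most
$$
d(j,a)+V_{s(j)}(a,t)\le2d(j,a)+U_j(t).
$$
This case contributes at most
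$$
2e^{-\gamma}D_j+\int_\gamma^\infty e^{-t}U_j(t)\,dt=2e^{-\gamma}D_j+\int_\gamma^\infty e^{-t}\Big(1+\frac1t\Big)g_j(t)\,dt,
$$
where we exchanged the order of integration. Adding the two cases gives (4). ∎

## 5 A Hardness Bound Above the UFL Threshold

In this section we prove Theorem 3.

**High-level overview.** We start from a hard UFL instance and add cheap services, each of which the intended solution installs twice. In a no-instance, the number of open facilities that are useful for a random service is close to Poisson. With constant probability this number is zero, and the service must be installed anyway. That wasted installation produces the extra gap.

**Label Cover.** An instance of $h$-ary Label Cover consists of a regular $h$-uniform hypergraph $(W,E)$ and maps $\pi_{e,w}:[L]\to[R]$ for $e\in E$ and $w\in e$. A labeling $\ell:W\to[L]$ *strongly satisfies* $e$ if the $h$ projections $\pi_{e,w}(\ell(w))$ are all equal. It *weakly satisfies* $e$ if at least two of them are equal. We use the following form of the hardness of Label Cover.

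**Theorem 4** ([BFF21, Section 3]; see also [Fei98])**.** *For every integer $h\ge2$, every $\delta>0$, and every sufficiently large constant $R$, it is NP-hard to distinguish between two cases. (Yes) Some labeling strongly satisfies all edges. (No) No labeling weakly satisfies more than a $\delta$ fraction of the edges.*

**Parameters.** Write $\alpha=\alpha_*$. Choose an integer $K\ge10$ such that $\mathbb E\max\{\mathrm{Poi}(20)-K,0\}\le e^{-20}/2$. Let
$$
\theta=2^{-K},\qquad f=\alpha-1-2\theta>0.46,\qquad \xi=\theta e^{-20}/2 .
$$
For integers $N\ge0$, let
$$
\phi(N)=\theta\min\{N,K\}+2^{1-N}+\theta\cdot\mathbf 1[N=0]\ \in[0,3].
$$

**Lemma 9.** *(a) For integers $m\ge1$ and $N\ge0$, one has $\theta m+2^{1-\min\{m,N\}}\ge\phi(N)$. (b) For $\lambda\in[0,20]$, one has $1+f\lambda/2+\mathbb E\,\phi(\mathrm{Poi}(\lambda))\ge\alpha^2+\xi$.*

*Proof.* (a) Let $N'=\min\{N,K\}$. If $m\ge N'$, compare the terms directly, using $m\ge1$ when $N=0$. If $m<N'$, then $N>0$ and
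$$
2^{1-m}-2^{1-N}\ge\sum_{i=m}^{N'-1}2^{-i}\ge(N'-m)\,\theta .
$$

(b) Let $N\sim\mathrm{Poi}(\lambda)$. Then $\mathbb E\min\{N,K\}\ge\lambda-e^{-20}/2$, $\mathbb E\,2^{1-N}=2e^{-\lambda/2}$ and $\Pr[N=0]\ge e^{-20}$. So the left-hand side is at least
$$
1+(\alpha-1)\lambda/2+2e^{-\lambda/2}+\xi .
$$
Since $2e^{-\alpha}=\alpha-1$, this convex function is minimized at $\lambda=2\alpha$, where it equals $\alpha^2+\xi$. ∎

*Proof of Theorem 3.* Apply Theorem 4 with $h\ge480/\xi$ and $\delta=\xi/(1200h^2)$. We build the following instance of HFL.

- The facilities are the pairs $(w,\ell)\in W\times[L]$.
- The root has one child service $(e,\psi)$ for each edge $e$ and each map $\psi$ that assigns to every $a\in[R]$ an ordered pair $(\psi_0(a),\psi_1(a))$ of distinct vertices of $e$.
- Service $(e,\psi)$ is requested by $2^R$ clients, one for each $z\in\{0,1\}^R$.
- Client $(e,\psi,z)$ is at distance $1$ from facility $(w,\ell)$ if $w\in e$ and $w=\psi_{z_a}(a)$ for $a=\pi_{e,w}(\ell)$. All other client–facility distances are $3$. Two distinct clients, or two distinct facilities, are at distance $2$.
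- With $n$ the number of clients, opening a facility costs $fn/|W|$, and installing any other service costs $\theta2^R$.

The distances form a metric, and the instance has polynomial size.

*Yes case.* Open the $|W|$ facilities given by a labeling that strongly satisfies all edges. For a service $(e,\psi)$, let $a$ be the common projection on $e$. Install the service at the open facilities of the vertices $\psi_0(a)$ and $\psi_1(a)$. Every client is then served at distance $1$, so the cost is at most $n(f+2\theta+1)=n\alpha$.

*No case.* Fix any solution. Let $k_e$ be the number of open facilities $(w,\ell)$ with $w\in e$. Let $m_{e,\psi}\ge1$ be the number of installations of $(e,\psi)$, and let $\bar d_{e,\psi}$ be the average connection cost of its clients. By regularity, the cost divided by $n$ is the average over $e\in E$ of
$$
\mathrm{cost}(e)=fk_e/h+\mathbb E_\psi\big[\theta m_{e,\psi}+\bar d_{e,\psi}\big],
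$$
where $\psi$ is uniform. We distinguish three types of edges.

1. *$k_e>10h$.* Then $\mathrm{cost}(e)>4.6>\alpha^2+\xi$.

2. *$k_e\le10h$, and two distinct vertices of $e$ have open labels with the same projection.* Give each vertex a uniformly random open label, or an arbitrary label if it has none. This weakly satisfies $e$ with probability at least $1/(10h)^2$. Hence at most a $100h^2\delta=\xi/12$ fraction of the edges are of this type.

3. *All other edges.* Let $k\le k_e$ be the number of values $a\in[R]$ that are projections of open labels on $e$. Each of them comes from a unique vertex $w_a$. Call $a$ *useful* if $w_a\in\{\psi_0(a),\psi_1(a)\}$. For uniform $\psi$, the number $N$ of useful values is binomial with parameters $k$ and $2/h$.

   An open facility is at distance $1$ from some client of $(e,\psi)$ only if its vertex is in $e$ and its projection $a$ is useful. In that case it is at distance $1$ exactly from the clients $z$ with $\psi_{z_a}(a)=w_a$. This condition prescribes one value of the bit $z_a$, and that value depends only on $a$. So at least a $2^{-\min\{m_{e,\psi},N\}}$ fraction of the clients pay $3$. By Lemma 9(a),
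   $$
   \theta m_{e,\psi}+\bar d_{e,\psi}\ge1+\phi(N).
   $$
   Let $\lambda=2k/h\le20$. By Le Cam's inequality [LeC60], the total variation distance between $N$ and $\mathrm{Poi}(\lambda)$ is at most $k(2/h)^2\le40/h$. Since $fk_e/h\ge f\lambda/2$, Lemma 9(b) gives
   $$
   \mathrm{cost}(e)\ge\alpha^2+\xi-120/h\ge\alpha^2+3\xi/4 .
   $$

As $\alpha^2+3\xi/4<3$, the total cost is at least
$$
n(1-\xi/12)(\alpha^2+3\xi/4)\ge n(\alpha^2+\xi/2).
$$
The ratio between the two cases is thus at least $\alpha+\xi/(2\alpha)>\alpha+\xi/3$. Replacing $f$ by a sufficiently close rational number proves the theorem with $\eta=\xi/4$. ∎

## A Omitted Proofs from Section 4

*Proof of Lemma 7.* Recall that $\gamma=1.4$ and $b=0.59$. We use the numerical values
$$
0.24659<e^{-1.4}<0.2466,\qquad 1.8776<e^{0.63}<1.8777,\qquad e^{-0.574}<0.5633,
$$
and the exponential integral $E_1(\gamma)=\int_\gamma^\infty e^{-t}\,dt/t<0.1163$.

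**(a)** Substituting $z=e^{\gamma-t}$ gives
$$
\int_\gamma^\infty e^{-t\rho(t)}dt=e^{-\gamma}\int_0^1G(z)\,dz,\qquad\text{where } G(z)=\exp\big(bz(\gamma-\ln z)\big).
$$
Put $s=\gamma-1-\ln z>0$. Then $G''(z)=G(z)\,\frac bz\,(bzs^2-1)$, and
$$
zs^2=e^{\gamma-1}s^2e^{-s}\le4e^{\gamma-3}<1 .
$$
So $G$ is concave, and the midpoint rule overestimates its integral:
$$
\int_0^1G\le\frac{G(1/4)+G(3/4)}2<\frac{1.509+2.111}{2}=1.81 .
$$
Finally, $1.4+0.2466\cdot1.81<1.847$.

**(b)** Up to a null set, $r_j$ is a non-negative combination of functions $\mathbf 1[u\ge1-z]$ with $z\in(0,1]$. By linearity it suffices to treat one such function, whose integral is $z$.

Substitute $\zeta=1-\rho(t)$, that is, $t(\zeta)=\gamma+\ln(b/\zeta)$. The right-hand side of (4) becomes
$$
\Theta(z)=e^{-\gamma}\Big(e^{\gamma z}-1+2z+\frac1b\int_0^{\min\{z,b\}}\kappa(t(\zeta))\,d\zeta\Big).
$$
We must show that $\Theta(z)\le1.847z$.

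We need two facts about $\kappa$. First, it is a concave quadratic in $1/t\in(0,1/\gamma]$, so
$$
1.714<1+\frac1\gamma\le\kappa(t)\le\frac{(2+\gamma)^2}{4\gamma}<2.065 .
$$
Second, $-e^{-t}/t$ has derivative $e^{-t}(1/t+1/t^2)$, so $\int_\gamma^\infty e^{-t}\kappa(t)\,dt=e^{-\gamma}+2E_1(\gamma)$. This identity gives
$$
\Theta(b)=e^{-\gamma(1-b)}+2be^{-\gamma}+2E_1(\gamma)<1.087<1.847\,b,
$$
$$
\Theta(1)=1+2e^{-\gamma}+2E_1(\gamma)<1.726 .
$$

We now consider three ranges of $z$.

- For $0<z\le0.45$, since $(e^{\gamma z}-1)/z$ is increasing,
$$
\frac{\Theta(z)}z\le0.2466\Big(\frac{0.8777}{0.45}+2+\frac{2.065}{0.59}\Big)<1.838 .
$$
- For $0.45\le z<b$,
$$
\Theta'(z)\ge0.24659\Big(1.4\cdot1.8776+2+\frac{1.714}{0.59}\Big)>1.857 .
$$
So $\Theta(z)-1.847z$ is increasing on this range, and it is still negative at $z=b$.
- For $b\le z\le1$, the function $\Theta$ is convex, and the inequality holds at both endpoints. ∎
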